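\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title[Kinks and multi-kinks at arbitrary coupling]{Kinks and multi-kinks in the discrete sine-Gordon and $\phi^4$ equations at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every coupling $d>0$, the discrete sine-Gordon and $\phi^4$ equations have exactly two kinks up to translation, and that both are transverse. The intersite kink is stable and the onsite kink is unstable. The proof counts complex kinks. This removes both hypotheses from the multi-kink theory of Parker, Kevrekidis and Aceves for these models. We then find the optimal separation in that theory: spectrally stable multi-kinks with any number of components exist whenever all distances are at least the width $N_c(d)$ of the narrowest kink-antikink equilibrium. For the sine-Gordon equation, $N_c(d)=\pi^2d-\sqrt d\log(\Theta d/16)+O(1)$ as $d\to\infty$, where $\Theta$ is Lazutkin's constant. Finally, we locate the eigenvalues of well-separated multi-kinks, uniformly in the number of components, and supply a diagonal term which is missing from the earlier reduction.
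\end{abstract}

\maketitle

\section{Introduction}

Chains of coupled particles in a substrate potential are standard models for dislocations, Josephson arrays and domain walls \cite{BK}. They are governed by the discrete Klein-Gordon equation
\begin{equation}\label{KG}
\ddot u_n=d(\Delta u)_n-f(u_n),\qquad (\Delta u)_n=u_{n+1}-2u_n+u_{n-1},
\end{equation}
with coupling $d>0$. We study its two best known cases,
\begin{equation}\label{models}
f(u)=-\sin u,\quad u^*=\pi\quad\text{(sine-Gordon)},\qquad\quad f(u)=u^3-u,\quad u^*=1\quad(\phi^4).
\end{equation}
Each has an intersite and an onsite kink joining $-u^*$ to $u^*$. The energy difference between them is the Peierls-Nabarro barrier \cite{PK,KW}. This barrier can hold a kink and an antikink apart against their mutual attraction, so the lattice supports static multi-kinks.

Parker, Kevrekidis and Aceves \cite{PKA} constructed such states by Lin's method and computed their eigenvalues. Their theorems have two limitations. First, they assume that the intersite kink is a transverse heteroclinic orbit and that its eigenvalues lie in the spectral gap. Second, they apply only when the distances between components exceed an unspecified constant $N_0$. Computations in \cite{PKA} indicate that a kink-antikink pair disappears at a coupling which grows linearly with its width.

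Transversality is understood at both ends of the parameter range. For small $d$ it follows from the anti-continuum limit \cite{AA}, and Hesoun, Stehl\'ik and Volek \cite{HSV} recently showed that bistable lattices in this regime have exactly two monotone fronts, one stable and one unstable. For large $d$ the splitting of separatrices is exponentially small \cite{FS}. In the sine-Gordon case, where equilibria are orbits of the standard map, its asymptotics were found by Lazutkin \cite{Laz} and proved by Gelfreich \cite{Gel}. Baldom\'a, Gil-Rams and Mart\'in \cite{BGM} obtain two transverse primary orbits for generalized standard maps near the continuum limit, provided that a Stokes constant is nonzero; see \cite{LKP} for formal asymptotics in the cubic case. Fontich \cite{Fon} proved transversality on restricted parameter ranges. Outside these regimes, Ushiki's theorem \cite{Ush} shows that the separatrices do not coincide, and Oliveira \cite{Oli} obtains topologically transverse homoclinic points of the standard map for $d\ne1/4$. Neither result excludes a tangency at the kink. To our knowledge, transversality of the kinks for all $d$ has not been proved for either model.

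In this paper, we prove it for both. The idea is to count complex solutions whose real part changes sign once. Such solutions cannot escape to infinity, break apart, or leave this class as $d$ varies, so their number, with multiplicity, is constant. For small $d$ it is two. The two real kinks therefore account for the whole count at every $d$, and each has multiplicity one. This global information lets us construct multi-kinks by comparison arguments, which work down to the optimal separation. For the sine-Gordon equation we determine that separation up to a bounded number of sites.

Section~\ref{sec:bg} fixes notation and recalls the hypotheses of \cite{PKA}. The results on single kinks and multi-kinks are stated in Sections~\ref{sec:kinks} and~\ref{sec:multi}. Section~\ref{sec:concl} lists what remains open, and the proofs are given in four appendices.

\section{Mathematical background}\label{sec:bg}

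Throughout, $f$ is one of the functions \eqref{models}. It is odd, with $f<0$ and $f''>0$ on $(0,u^*)$. Hence $f(u)/u$ is strictly increasing on $(0,u^*]$, and $f'(u)<f'(u^*)$ for $|u|<u^*$. Equilibria of \eqref{KG} solve
\begin{equation}\label{eq}
d(\Delta u)_n=f(u_n).
\end{equation}
They are critical points of the energy $\sum_n\big[\frac d2(u_{n+1}-u_n)^2+P(u_n)\big]$, where $P'=f$ and $P(\pm u^*)=0$. The spectrum of an equilibrium consists of those $\lambda$ for which $-\lambda^2$ is in the spectrum of
\[
L_u=-d\Delta+f'(u)\quad\text{on }\ell^2(\Z).
\]
It is purely imaginary exactly when $L_u\ge0$. If $|u_n|\to u^*$ as $|n|\to\infty$, the essential spectrum of $L_u$ is $[f'(u^*),f'(u^*)+4d]$.

Equation \eqref{eq} defines a planar map with saddles $\pm(u^*,u^*)$. Their multipliers are $r^{\pm1}$, where $r>1$ and $r+r^{-1}=2+f'(u^*)/d$. A \emph{kink} is an increasing equilibrium with $u_n\to\pm u^*$ as $n\to\pm\infty$. The invariant manifolds of the saddles meet transversely along a kink $u$ if and only if $\ker L_u=0$. The hypotheses of \cite{PKA} are the following.
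\begin{enumerate}
\item[(H1)] There is a transverse kink $K$ with $K_{1-n}=-K_n$ which minimizes the energy among sequences joining $-u^*$ to $u^*$.
\item[(H2)] All eigenvalues of $L_K$ are smaller than $f'(u^*)$.
\end{enumerate}

We use Poincar\'e's parametrization of the unstable manifold. There is a unique entire function $U=U_d$, depending continuously on $d$, such that
\begin{equation}\label{U}
d\,[U(rz)-2U(z)+U(z/r)]=f(U(z)),\qquad U(z)=-u^*+z+O(z^2).
\end{equation}
The complex solutions of \eqref{eq} which tend to $-u^*$ as $n\to-\infty$ are exactly the sequences $U(zr^n)$, $z\in\C$.

We also need two comparison principles. First, ordered equilibria which agree at one site coincide, since they then agree at the neighboring sites. The second is as follows.

\begin{lemma}\label{ratio}
Let $p,q$ be real equilibria and $\theta>1$. There is no site $n$ at which $0<q_n=\theta p_n\le u^*$ and $q_{n\pm1}\le\theta p_{n\pm1}$.
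\end{lemma}

\begin{proof}
At such a site \eqref{eq} gives $f(q_n)\le\theta f(p_n)$. Thus $f(q_n)/q_n\le f(p_n)/p_n$, although $q_n>p_n$.
\end{proof}

\section{Primary kinks}\label{sec:kinks}

Our first result holds on the whole parameter range. It is proved in Appendix~\ref{appA}.

\begin{theorem}\label{th1}
For every $d>0$, equation \eqref{eq} has exactly two kinks up to translation: an intersite kink $K$ with $K_{1-n}=-K_n$, and an onsite kink $K^{\rm on}$ with $K^{\rm on}_{-n}=-K^{\rm on}_n$. Both are transverse. The operator $L_K$ is positive definite, and $L_{K^{\rm on}}$ has exactly one negative eigenvalue. Moreover, {\rm (H1)} and {\rm (H2)} hold.
\end{theorem}

Setting $q_n=u_n+\pi$ and $k=1/d$ in the sine-Gordon case gives the following.

\begin{corollary}
For every $k>0$, the standard map $q_{n+1}-2q_n+q_{n-1}=k\sin q_n$ has exactly two homoclinic orbits which increase from $0$ to $2\pi$, and both are transverse.
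\end{corollary}

\begin{remark}
Theorem~\ref{th1} does not hold for every odd bistable nonlinearity. The integrable maps of Suris \cite{Sur} have a continuum of kinks. Our proof uses the behavior of $f$ in the complex plane.
\end{remark}

\section{Multi-kinks}\label{sec:multi}

Let $p_1<\dots<p_m$ be integers. An \emph{$m$-kink with widths $N_i=p_{i+1}-p_i$} is an equilibrium with $0<|u_n|<u^*$ which is negative for $n\le p_1$ and changes sign exactly between the sites $p_i$ and $p_i+1$, $i=1,\dots,m$. It tends to $\pm u^*$ at each end, by Lemma~\ref{bounds} below. We define
\[
N_c(d)=\text{the least width of a $2$-kink, whether stable or not.}
\]
The next theorem, proved in Appendix~\ref{appB}, shows that this single number controls chains of any length.

\begin{theorem}\label{th2}
For every $d>0$, $N_c(d)$ is finite. For every $m\ge2$ and all $N_1,\dots,N_{m-1}\ge N_c(d)$, there is an $m$-kink $u$ with these widths such that $L_u\ge0$. In particular, its spectrum is purely imaginary.
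\end{theorem}

\begin{remark}
A stable kink-antikink of width $N$ thus exists if and only if $N\ge N_c(d)$. Hence $N_c(d)$ is the optimal value of the constant $N_0$ in \cite[Theorem 1]{PKA}, both for existence and for spectral stability. For $m\ge3$, particular configurations with a smaller width are not excluded.
\end{remark}

For the sine-Gordon equation we can compute the threshold. Let $\Theta=1118.8277\ldots$ be Lazutkin's constant for the standard map. The proof, in Appendix~\ref{appC}, uses Gelfreich's theorem, which is stated there as \eqref{gelf}.

\begin{theorem}\label{th3}
For the sine-Gordon equation,
\[
N_c(d)=\pi^2d-\sqrt d\,\log\frac{\Theta d}{16}+O(1)\qquad\text{as }d\to\infty .
\]
\end{theorem}

Inverting this formula gives the linear law observed in \cite{PKA}, together with its slope and first correction.

\begin{corollary}
The supremum $d_0(N)$ of the couplings at which the sine-Gordon equation has a kink-antikink of width $N$ satisfies $d_0(N)=\pi^{-2}N+\pi^{-3}\sqrt N\log N+O(\sqrt N)$.
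\end{corollary}

We turn to the eigenvalues of well-separated multi-kinks. Let $E$ be an eigenvalue of $L_K$, with real normalized eigenfunction $v$. By Theorem~\ref{th1}, the relation $r_0+r_0^{-1}=2+(f'(u^*)-E)/d$ defines a number $r_0\in(1,r)$. Let $\chi$ be the solution of $L_K\chi=0$ which decays at $-\infty$, normalized so that
\[
u^*-K_n\sim\kappa r^{1/2-n},\qquad \chi_n\sim\kappa r^{n-1/2},\qquad v_n\sim c_v r_0^{1/2-n}\qquad(n\to+\infty).
\]
These relations also define $\kappa$ and $c_v$. Put $\gamma=dc_v^2(r_0-r_0^{-1})$. Put $\zeta=\sum_nf''(K_n)\chi_nv_n^2$ if $r<r_0^2$, and $\zeta=0$ otherwise. The following is proved in Appendix~\ref{appD}.

\begin{theorem}\label{th4}
Fix $d>0$ and $E$. There are constants $\bar N,\epsilon,C>0$, independent of $m$ and of the $p_i$, with the following property. If $N=\min_iN_i\ge\bar N$, then the $m$-kink $u$ with $L_u\ge0$ and sign changes at $p_1,\dots,p_m$ is unique, and $L_u>0$. The spectrum of $L_u$ in $(E-\epsilon,E+\epsilon)$ consists of $m$ eigenvalues $E_j$, and
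\[
|E_j-E-\mu_j|\le Cr_0^{-3N/2},
\]
where $\mu_1,\dots,\mu_m$ are the eigenvalues of the symmetric tridiagonal matrix
\[
A_{ii}=-\zeta\,(r^{-N_{i-1}}+r^{-N_i}),\qquad A_{i,i+1}=\gamma\,r_0^{-N_i},\qquad N_0=N_m=\infty .
\]
If $r<r_0^2$, then $\zeta>0$.
\end{theorem}

\begin{remark}
In our notation, Theorem 2 of \cite{PKA} (arXiv version) asserts the same remainder for a matrix with zero diagonal. For $m=2$, however, the mean of $E_1$ and $E_2$ is $E-\zeta r^{-N}+O(r_0^{-3N/2})$. The diagonal therefore cannot be omitted when $r<r_0^{3/2}$. The Goldstone mode $\lambda=\pm0.5718i$ computed in \cite{PKA} at $d=1/2$ lies in this range, with $r\approx3.73$ and $r_0^{3/2}\approx5.2$. The leading-order splitting found there for equal distances is unaffected.
\end{remark}

\section{Conclusions and future challenges}\label{sec:concl}

For the sine-Gordon and $\phi^4$ lattices, the existence and spectral stability of multi-kinks now hold without hypotheses, at every coupling, and down to the optimal separation. Three questions are left open. We have not shown that the stable multi-kink is unique for widths between $N_c$ and $\bar N$. We have not shown that $N_c(d)$ is monotone, which would make the existence range of each kink-antikink an interval in $d$. Finally, Theorem~\ref{th3} is proved only for the sine-Gordon equation; a $\phi^4$ version would require the analogue of \eqref{gelf} with a nonzero constant.

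\appendix

\section{Proof of Theorem~\ref{th1}}\label{appA}

\subsection*{Two real kinks}
For small $z>0$ we have $-u^*<U(z)<U(rz)$. Since $f>0$ on $(-u^*,0)$, the increments of $U(zr^n)$ are positive and increasing for as long as this sequence is negative. Hence $U$ has a first positive zero $z_*$, and $-u^*<U<0$ on $(0,z_*)$. Set
\begin{equation}\label{x}
x(t)=U(z_*r^t).
\end{equation}
Equation \eqref{eq} at $n=0$ gives $x(1)=-x(-1)$. By uniqueness for the recursion, $x(n)$ is odd, so it is an onsite kink $K^{\rm on}$. The function $x(t)+x(t+1)$ is negative at $t=-1$ and positive at $t=0$, so it has a zero $t_K\in(-1,0)$. In the same way, $K_n=x(t_K+n)$ is an intersite kink.

\subsection*{Complex kinks}
Write $u=a+ib$. Let $\Omega=\{|a|<\pi\}$ for sine-Gordon and $\Omega=\C$ for $\phi^4$. Equation \eqref{eq} becomes
\begin{equation}\label{ab}
d\Delta a=\alpha(u)\,a,\qquad d\Delta b=\beta(u)\,b,
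\end{equation}
where, in the two models,
\[
\alpha=-\frac{\sin a}{a}\cosh b,\quad\beta=-\cos a\,\frac{\sinh b}{b};\qquad\qquad\alpha=a^2-1-3b^2,\quad\beta=3a^2-1-b^2 .
\]
On $\overline\Omega$ we have
\begin{equation}\label{props}
\lim_{|u|\to\infty}\frac{|f(u)|}{|u|}=\infty,\qquad \alpha\le-\tfrac12\ \text{ if }|a|\le\tfrac12,\qquad\beta>\alpha\ \text{ if }a\ne0 .
\end{equation}
For sine-Gordon the last inequality is clear if $\cos a\le0$. Otherwise it follows from $\sin a/a>\cos a$ and $\cosh b\ge\sinh b/b$.

A \emph{complex kink} is a solution $u:\Z\to\Omega$ with $u_n\to\pm u^*$ as $n\to\pm\infty$ such that, after a translation,
\begin{equation}\label{sign}
a_n<0\quad(n<0),\qquad a_0\le0,\qquad a_n>0\quad(n>0).
\end{equation}
Every kink is a complex kink.

\begin{lemma}\label{bounds}
Fix $0<d_1<d_2$. Bounded solutions with values in $\overline\Omega$ and $d\le d_2$ are bounded by a constant depending only on $d_2$. For each $\epsilon>0$ there is an $R$ such that, if also $d\ge d_1$ and $\pm a_j>0$ for $|j-n|\le R$, then $|u_n\mp u^*|<\epsilon$.
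\end{lemma}

\begin{proof}
The first claim follows from \eqref{props} and $|f(u_n)|\le4d\sup|u|$.

For the second, take the upper sign. Choose $\ell$ with $4d_2\sin^2(\pi/4\ell)<1/2$, and suppose that $a_j>0$ for $|j|\le\ell$. If $a_j\le1/2$ at all these sites, then $-d\Delta a\ge a/2$ there. Multiplying by $\cos(\pi j/2\ell)$ and summing by parts over $|j|<\ell$ contradicts the choice of $\ell$. So some $a_j$ exceeds $1/2$. By \eqref{ab} and positivity, $a_{j\pm1}\le Ca_j$ for $|j|<\ell$. Hence $a_0\ge c$, with a uniform constant $c>0$.

If the lemma were false, a pointwise limit would therefore be a bounded solution $u\not\equiv u^*$ with values in $\overline\Omega$ and $a_n\ge c$ for all $n$. Let $\theta=\sup|b_n|/a_n$. After taking a limit of translates and, if necessary, the complex conjugate, we obtain a solution with $b\le\theta a$ and $b_0=\theta a_0$. For this solution
\[
0\ge d\,\Delta(b-\theta a)_0=(\beta(u_0)-\alpha(u_0))\,\theta a_0,
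\]
so $\theta=0$ by \eqref{props}. Thus $u$ is real. Evaluating \eqref{eq} along minimizing and maximizing sequences of sites gives $f(\inf u)\ge0\ge f(\sup u)$. Since $u\ge c$ takes values in $\overline\Omega$, this forces $u\equiv u^*$, a contradiction.
\end{proof}

\begin{lemma}\label{clopen}
{\rm (i)} If $d_j\to d>0$, then any corresponding sequence of complex kinks satisfying \eqref{sign} has a subsequence which converges uniformly on $\Z$ to a complex kink.

{\rm (ii)} A solution with limits $\pm u^*$ as $n\to\pm\infty$, for any coupling, which is uniformly close enough to a given complex kink is itself a complex kink.
\end{lemma}

\begin{proof}
In the sine-Gordon case, any solution with these limits and with $|a_n|<2\pi$ takes values in $\Omega$. Indeed, suppose that $a_n\ge\pi$ somewhere. Then $a$ attains its maximum, and $\Delta a<0$ at the first site where it does so. But $d\Delta a=-\sin a\cosh b\ge0$ there. The case $a_n\le-\pi$ is symmetric.

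Part (ii) follows, because $a_n$ in \eqref{sign} is bounded away from zero for $n\ne0$, and either sign is allowed at $n=0$ after a translation.

For (i), Lemma~\ref{bounds} gives uniform bounds and uniform convergence of the tails, so a subsequence converges uniformly. The limit has $a_n\le0$ for $n\le0$ and $a_n\ge0$ for $n\ge1$. By \eqref{ab}, two consecutive $a_n$ cannot vanish, and $a_n=0$ implies $a_{n-1}a_{n+1}<0$. Hence \eqref{sign} holds after a shift by at most one site.
\end{proof}

\subsection*{The count is constant}
Let $\mathcal Z$ be the set of $(z,d)\in\C^*\times(0,\infty)$ for which $U_d(zr^n)$ is a complex kink. Suppose that $(z_j,d_j)\in\mathcal Z$ converges to $(z,d)\in\C^*\times(0,\infty)$. The locations of the sign changes are bounded below, because $U_{d_j}(z_jr_j^n)\to-u^*$ as $n\to-\infty$ uniformly in $j$. They are bounded above, since otherwise Lemma~\ref{bounds} would give $U_d(zr^n)\equiv-u^*$. By Lemma~\ref{clopen}(i), $(z,d)\in\mathcal Z$ and the kinks converge uniformly. In particular $\mathcal Z$ is closed.

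The complex local stable manifold of $(u^*,u^*)$ is a graph $u_{n+1}=g_d(u_n)$, with $g_d$ holomorphic and continuous in $d$. It consists of the points whose forward orbits stay near the saddle. Given $(z_0,d_0)\in\mathcal Z$, take $R$ large and set
\[
\psi(z,d)=U_d(zr^{R+1})-g_d\big(U_d(zr^R)\big).
\]
Near $(z_0,d_0)$, the set $\mathcal Z$ equals $\{\psi=0\}$. One inclusion follows from the uniform convergence just proved, and the other from Lemma~\ref{clopen}(ii).

The function $\psi(\cdot,d_0)$ does not vanish identically. Otherwise the slice $\{z:(z,d_0)\in\mathcal Z\}$ would have nonempty interior. By the identity theorem this interior is closed in $\C^*$, so it would be all of $\C^*$. Lemma~\ref{bounds} would then make $U_{d_0}$ bounded, contrary to Liouville's theorem. (This step is a version of Ushiki's argument \cite{Ush}.)

Translation classes of complex kinks thus form a closed discrete, hence finite, subset of the compact torus $\C^*/r^\Z$. Assign to each the order of the corresponding zero of $\psi(\cdot,d)$. This is the intersection multiplicity of the stable and unstable curves. It does not depend on $R$ or on the representative, and it equals one exactly when the intersection is transverse. Let $\mathcal N(d)$ be the sum of these multiplicities. Since $\mathcal Z$ is closed and the torus is compact, every complex kink for $d$ near $d_0$ is near one for $d_0$. By Rouch\'e's theorem $\mathcal N$ is locally constant, and therefore constant on $(0,\infty)$.

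\subsection*{The count for small $d$}
Let $u$ be a complex kink satisfying \eqref{sign}, with $d$ small. By Lemma~\ref{bounds}, $f(u_n)=O(d)$, so $u_n=\sigma_n+O(d)$ with $\sigma_n\in\{-u^*,0,u^*\}$. If $\sigma_n=0$, then
\[
d(a_{n-1}+a_{n+1})=(2d+\alpha(u_n))\,a_n,\qquad 2d+\alpha(u_n)<0 .
\]
By \eqref{sign}, this is possible only for $n=0$ or $n=1$. It is not possible for both, since then $a_0+a_2>0$ would give $a_1<0$. Up to translation, $\sigma$ is therefore one of
\[
(\dots,-u^*,-u^*,u^*,u^*,\dots),\qquad(\dots,-u^*,0,u^*,\dots).
\]
The difference $w$ of two solutions with the same $\sigma$ satisfies $d\Delta w=qw$ with $|q_n|\ge1/2$. So does any bounded solution of the linearized equation. In both cases $w=0$ if $d<1/8$. Hence $\mathcal N\le2$.

Since $K$ and $K^{\rm on}$ exist for every $d$, they are the only complex kinks, and both are transverse.

\subsection*{Spectrum and energy}
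By uniqueness and Lemma~\ref{clopen}(i), each kink depends continuously on $d$ in $\ell^\infty$. Zero is never in the spectrum of its linearization, so the number of negative eigenvalues is constant. For small $d$ the operator is $f'(\sigma)+O(d)$, and this number is $0$ for $K$ and $1$ for $K^{\rm on}$.

Since $f'(K_n)<f'(u^*)$, no eigenvalue of $L_K$ lies above the essential spectrum. None lies in it either: the potential converges exponentially, so solutions are asymptotic to those of the constant coefficient equation, which do not decay. This proves (H2).

Finally, the infimum of the energy can be approached by sequences equal to $\pm u^*$ outside a finite set. Truncating at $\pm u^*$ and sorting the values do not increase the energy. We may therefore take a minimizing sequence of nondecreasing configurations with $u_0\le0\le u_1$. A pointwise limit has finite energy, so it joins $-u^*$ to $u^*$, and it is a minimizer by Fatou's lemma. It is a kink with $L_u\ge0$, and hence equals $K$. This proves (H1). \qed

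\section{Proof of Theorem~\ref{th2}}\label{appB}

\subsection*{Shooting}
Let $x$ be as in \eqref{x}. A zero of $x$ in $(0,1)$ would produce a second onsite kink, and a zero of $x(t)+x(t+1)$ in $(-1,0)\setminus\{t_K\}$ would produce a second intersite kink. By Theorem~\ref{th1},
\begin{equation}\label{xsign}
x>0\ \text{ on }(0,1],\qquad x(t)+x(t+1)<0\ \text{ for }t\in(-1,t_K).
\end{equation}
Also, $x$ is increasing on $(-\infty,0]$. To see this, suppose that $x(t)=x(t')$ with $t<t'<0$. The ratio of $-x(t+n)$ and $-x(t'+n)$ equals $1$ at $n=0$ and tends to $1$ as $n\to-\infty$. By Lemma~\ref{ratio} it equals $1$ for all $n\le0$, which contradicts \eqref{U}. Thus $x$ is injective there.

For $t\in(-1,0)$, the sequence $u_n=x(t+n)$ increases for $n\le1$, and $u_0<0<u_1$. We say that $t$ \emph{overshoots} if $u_0<\dots<u_n$ and $u_n>u^*$ for some $n\geq1$. We say that $t$ \emph{undershoots} if $u_1,\dots,u_n\in(0,u^*)$ and $u_{n+1}<u_n$ for some $n\ge1$. These conditions are open and mutually exclusive.

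The borderline cases fall into one class or the other. If $u_{n-1}<u_n=u^*$, then $u_{n+1}>u^*$. If $u_{n+1}=u_n\in(0,u^*)$, then $u_{n+2}<u_{n+1}$. So if $t$ does neither, $u$ is a kink, and $t=t_K$. Consequently the behavior is constant on each of $(-1,t_K)$ and $(t_K,0)$.

The sequence $x'(t_K+n)$ solves the linearized equation at $K$, and is positive and decaying as $n\to-\infty$. It is positive everywhere, since otherwise its truncation at the first nonpositive value would contradict $L_K>0$. By transversality it grows like $r^n$ at $+\infty$. It is thus a positive multiple of $\chi$. Fix $R$ such that $\chi_{R+1}>\chi_R$ and $f'>0$ near $[K_R,u^*]$, and let $w=u-K$.

For $t$ slightly above $t_K$ we have $w_{R+1}>w_R>0$, and $w$ stays convex while $u\le u^*$. So $t$ overshoots. For $t$ slightly below $t_K$ we have $w_{R+1}<w_R<0$, and $w$ stays concave while $u$ increases. So $t$ does not overshoot. We conclude that $(t_K,0)$ overshoots and $(-1,t_K)$ undershoots.

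\subsection*{Kink-antikinks}
For $t\in(-1,t_K)$, let $\nu(t)$ be the first $n\ge1$ with $u_{n+1}\le u_n$, and let $\nu_*=\min\nu$. We claim that
\begin{equation}\label{nu}
2\nu_*-1\le N_c\le2\nu_* .
\end{equation}
The set $\{\nu=\nu_*\}$ is relatively closed, and $\nu(t)\to\infty$ as $t\to t_K$, so this set has a largest element. There $u_{\nu_*+1}=u_{\nu_*}$. Hence $u_{2\nu_*+1-n}=u_n$, and $u$ is a $2$-kink of width $2\nu_*$.

Conversely, let $B$ be a $2$-kink which is positive on $\{1,\dots,N\}$. By \eqref{U} and \eqref{xsign}, $B_n=x(t+n)$ with $t\in(-1,0)$. Since $B<u^*$ and $B\ne K$, we have $t<t_K$. Likewise $B_{N+1-n}=x(t'+n)$ with $t'\in(-1,t_K)$. As $B$ is strictly concave on $\{1,\dots,N\}$, we get $\nu(t)+\nu(t')\le N+1$. This proves \eqref{nu}, and in particular $N_c<\infty$.

Next we show that every such $B$ satisfies
\begin{equation}\label{BK}
B_n\le K_n,\qquad B_n\le K_{N+1-n}\qquad(n\in\Z).
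\end{equation}
By reflection it suffices to prove the first inequality. For $n\le0$ it follows from $t<t_K$. Suppose that $\theta=\max_{n\ge1}B_n/K_n>1$. By Lemma~\ref{ratio}, the maximum is not attained at any $n\ge2$. If it is attained at $n=1$, then \eqref{xsign} gives $B_0<-B_1=\theta K_0$, and Lemma~\ref{ratio} again gives a contradiction.

\subsection*{Construction}
Let $B$ have width $N_c$, and write $B^q_n=B_{n-q}$. Let $S_\pm$ be the sets on which the desired $m$-kink is to have sign $\pm$. Each is a union of intervals of length at least $N_c$. Define
\[
Q_\pm=\{q:\{q+1,\dots,q+N_c\}\subset S_\pm\},\qquad\underline u=\max_{q\in Q_+}B^q,\qquad\overline u=-\max_{q\in Q_-}B^q .
\]
The maxima are attained at each site, since $B>-u^*$ and $B$ tends to $-u^*$. Then $\underline u$ is a subsolution, meaning $d\Delta\underline u\ge f(\underline u)$, and it is positive on $S_+$. Similarly $\overline u$ is a supersolution which is negative on $S_-$.

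If $q\in Q_+$ and $q'\in Q_-$, then $|q-q'|\ge N_c$. If, say, $q'\ge q+N_c$, then \eqref{BK} gives
\[
B^q_n\le K_{q+N_c+1-n}=-K_{n-q-N_c}\le-K_{n-q'}\le-B^{q'}_n .
\]
The other case is symmetric, so $\underline u\le\overline u$.

For small $\delta>0$, the map $w\mapsto w+\delta(d\Delta w-f(w))$ preserves order on sequences with values in $[-u^*,u^*]$. Its iterates starting from $\overline u$ decrease to an equilibrium $u$, which lies above every subsolution between $-u^*$ and $\overline u$. In particular $\underline u\le u\le\overline u$, so $u$ is an $m$-kink with the prescribed widths. Moreover, $u<\overline u$ everywhere. Otherwise $u$ would touch some $-B^q$ from below and hence equal it, whereas $u$ is negative at infinitely many sites.

Suppose that $L_u\not\ge0$. Then the Dirichlet restriction of $L_u$ to some finite interval has a negative lowest eigenvalue, with a positive eigenvector $\varphi$. Extend $\varphi$ by zero. For small $\epsilon>0$, $u+\epsilon\varphi$ is a subsolution below $\overline u$, which contradicts the maximality of $u$. \qed

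\section{Proof of Theorem~\ref{th3}}\label{appC}

Write $r=e^h$, so that $1/d=4\sinh^2(h/2)$, and let $h\to0$. The function $y(t)=-x(-t)$ parametrizes the stable manifold of $(\pi,\pi)$. Gelfreich \cite{Gel} proved that Lazutkin's homoclinic invariant of the onsite orbit has modulus $4\pi h^{-2}e^{-\pi^2/h}(\Theta+O(h^2))$, with $\Theta>0$. That invariant is the symplectic product of the tangent vectors to the two separatrices, taken with respect to the variable $ht$. In our notation his theorem reads
\begin{equation}\label{gelf}
|x'(0)y'(1)-x'(1)y'(0)|=4\pi\Theta\,e^{-\pi^2/h}\,(1+O(h^2)).
\end{equation}
We deduce from it the maximum of the splitting, and from that the number $\nu_*$ in \eqref{nu}. The first two steps follow the methods of \cite{FS,Laz}.

\subsection*{Approximation}
Let $X(s)=4\arctan e^s-\pi$, so that $X''=-\sin X$ and $X'=2\sech s$. On $\Re s\le1$, $|\Im s|\le3/2$, put $w(s)=U(4e^s)-X(s)$. Both terms equal $-\pi+4e^s+O(e^{3s})$, and $e^s$ solves the linearized difference equation exactly. Hence, as long as $|w|\le|e^s|$,
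\[
G(s):=w(s+h)-2\cosh h\;w(s)+w(s-h)=O\big(h^2|e^{2s}w(s)|+h^4|e^{3s}|\big).
\]
Since $w=O(e^{3s})$ at $-\infty$, we have $w(s)=\sum_{j\ge1}G(s-jh)\sinh(jh)/\sinh h$. Thus $\omega=|e^{-3s}w|$ satisfies
\[
\omega(s)\le Ch^2+Ch\sum_{j\ge1}|e^{2(s-jh)}|\,\omega(s-jh).
\]
Gronwall's inequality gives $\omega\le C'h^2$, which also maintains the condition $|w|\le|e^s|$. It follows that $z_*=4+O(h^2)$. By Cauchy's estimates, for $j=0,1,2$,
\begin{equation}\label{approx}
x^{(j)}(t)=h^j\big[X^{(j)}(ht)+O(h^2|e^{ht}|)\big],\qquad\Re ht\le\tfrac14,\quad|\Im ht|\le\tfrac54 .
\end{equation}
In particular, $t_K=-1/2+O(h^2)$.

\subsection*{The splitting function}
Consider the rectangle $|\Re t|\le5$, $|\Im t|\le1/h$. There $x$ and $y$ both equal $X(ht)+O(h^2)$, with $|y'|\asymp h$ and $y''=O(h^2)$. The implicit function theorem gives a holomorphic function $\tau(t)=t+O(h)$, real for real $t$, with $y(\tau(t))=x(t)$ and $\tau'=1+O(h^2)$. Define
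\[
F(t)=y(\tau(t)+1)-x(t+1),\qquad M(t)=y'(\tau(t))F(t).
\]
Then $M(0)=M(t_K)=0$, and $|M'(0)|$ is the left side of \eqref{gelf}.

Since $x$ and $y$ solve the same recursion, we also have $F(t)=x(t-1)-y(\tau(t)-1)$. With $\delta=\tau(t)+1-\tau(t+1)=O(h^2)$, the two expressions for $F$ give
\[
F(t)=y(\tau(t+1)+\delta)-y(\tau(t+1)),\qquad F(t+1)=y(\tau(t))-y(\tau(t)-\delta).
\]
So each of $M(t)$ and $M(t+1)$ equals $\delta\,y'(\tau(t))\,y'(\tau(t+1))$ times a holomorphic factor $1+O(h^3)$. Therefore $M(t+1)=e^{q(t)}M(t)$ for $|\Re t|\le3$, with $q=O(h^3)$ holomorphic.

For $|\Re t|<2$ and $|\Im t|<1/h-1$, set
\[
\eta(t)=\frac1{2i}\int_{-i/h}^{i/h}q(s)\cot\pi(s-t)\,ds,
\]
along a path in the domain of $q$ which crosses the line $\Im s=\Im t$ once, at $t-\frac12$. Then $\eta$ is holomorphic and $O(h^2)$, and the residue theorem gives $\eta(t+1)-\eta(t)=q(t)$. Hence $\Pi=Me^{-\eta}$ extends to a $1$-periodic holomorphic function on $|\Im t|<1/h-1$, bounded uniformly in $h$. Its harmonics of order at least two contribute $O(e^{-4\pi/h})$ on $\R$, in the $C^1$ norm. As $\Pi(0)=0$,
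\[
\Pi(t)=c_1\sin2\pi t+c_2(1-\cos2\pi t)+O(e^{-4\pi/h}),\qquad t\in\R .
\]
Since $4\pi>\pi^2$, equation \eqref{gelf} gives $|c_1|=2\Theta e^{-\pi^2/h}(1+O(h^2))$. The condition $\Pi(t_K)=0$ gives $c_2=O(h^2|c_1|)$. Therefore
\begin{equation}\label{maxM}
\max_{-1\le t\le t_K}|M(t)|=2\Theta\,e^{-\pi^2/h}(1+O(h^2)).
\end{equation}

\subsection*{The turning point}
Fix $t\in(-1,t_K)$ and write $M=M(t)$. This is nonzero, because $t$ undershoots. For $n\ge0$ put
\[
u_n=x(t+n),\qquad y_n=y(\tau(t)+n),\qquad v_n=y'(\tau(t)+n),\qquad w_n=y_n-u_n .
\]
By \eqref{approx}, both $v_n$ and $y_{n+1}-y_n$ equal $2h\sech(hn)(1+O(h))$. The Wronskian $W_n=v_nw_{n+1}-v_{n+1}w_n$ satisfies $W_0=M$, and since $w_0=0$,
\[
W_n-W_{n-1}=O(h^2v_nw_n^2),\qquad w_n=v_n\sum_{j=0}^{n-1}\frac{W_j}{v_jv_{j+1}} .
\]
If $|W_j|\le2|M|$ for $j<n$, these identities give $|w_n|\le C|M|h^{-2}e^{hn}$ and then $|W_n-M|\le CM^2h^{-2}e^{hn}$. As $M$ is exponentially small, induction shows that $W_n=M(1+O(h))$ whenever $e^{hn}\le|M|^{-2/3}$.

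For $e^{hn}\le1/h$, the bound on $w$ shows that $u$ is increasing. For $1/h\le e^{hn}\le|M|^{-2/3}$, we have $v_{n+1}/v_n-1=-h(1+O(h))$ by \eqref{approx}, and summation gives
\[
w_n=\frac{Me^{hn}}{8h^2}(1+O(h)),\qquad w_{n+1}-w_n=\frac{W_n}{v_n}+\Big(\frac{v_{n+1}}{v_n}-1\Big)w_n=\frac{Me^{hn}}{8h}(1+O(h)).
\]
Consequently, in this range,
\[
u_{n+1}-u_n=4he^{-hn}\Big[1+O(h)-\frac{Me^{2hn}}{32h^2}(1+O(h))\Big].
\]
If $M<0$, then $u$ increases throughout the range. At its end $-w_n$ exceeds $\pi-y_n=O(e^{-hn})$, so $t$ would overshoot. Hence $M>0$, and the bracket changes sign within the range. Uniformly in $t$, we obtain
\[
2\nu(t)=\frac1h\log\frac{32h^2}{M(t)}+O(1).
\]
Combining this with \eqref{nu} and \eqref{maxM} yields
\[
N_c=\frac{\pi^2}{h^2}-\frac1h\log\frac{\Theta}{16h^2}+O(1).
\]
The theorem follows, since $h^{-2}=d+O(1)$. \qed

\section{Proof of Theorem~\ref{th4}}\label{appD}

We use the interaction matrix method for multiple wells \cite{HS}. All estimates are uniform in $m$ and the $p_i$.

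\subsection*{The profile}
Put $K^i_n=(-1)^{i+1}K_{n-p_i}$ and $V_i=f'(K^i)-f'(u^*)=O(r^{-|n-p_i|})$, and let
\[
u^0_n=-u^*+\sum_i(-1)^{i+1}(K_{n-p_i}+u^*).
\]
Between $p_i$ and $p_{i+1}$, the product of the tails of $K^i$ and $K^{i+1}$ is $O(r^{-N})$, and so is the sum of all other tails. The two outer half-lines are similar. Taylor's formula gives
\begin{equation}\label{res}
d\Delta u^0-f(u^0)=O(r^{-N}),\qquad f'(u^0)=f'(u^*)+\sum_iV_i+O(r^{-N}).
\end{equation}

Let $u$ be an $m$-kink with $L_u\ge0$. By Lemma~\ref{bounds}, $u$ is close to $\pm u^*$ far from the $p_i$. As $N\to\infty$, any pointwise limit of $(-1)^{i+1}u_{p_i+n}$ is a kink with nonnegative linearization, and so equals $K$ by Theorem~\ref{th1}. Thus $\|u-u^0\|_\infty\to0$.

If $N$ is large and $V$ is uniformly close to $f'(u^0)$, then $\|w\|_\infty\le C\|(-d\Delta+V)w\|_\infty$ for bounded $w$. Otherwise, translating to a site where $|w|$ is nearly maximal and passing to a limit would give a nonzero bounded solution of $L_Kw=0$ or of $d\Delta w=f'(u^*)w$. This estimate shows that $L_u$ has no kernel, so $L_u>0$. Applied to the difference of two solutions, it gives uniqueness. Applied to $u-u^0$, it gives
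\begin{equation}\label{close}
\|u-u^0\|_\infty\le Cr^{-N}.
\end{equation}

\subsection*{Reduction to a matrix}
Let $v^i_n=v_{n-p_i}$, and let $\mathcal S$ be the span of the $v^i$. By \eqref{res} and \eqref{close},
\begin{equation}\label{quasi}
(L_u-E)v^i=\Big(\sum_{j\ne i}V_j+O(r^{-N})\Big)v^i .
\end{equation}
Schur's test shows that the Gram matrix of the $v^i$ is $I+O(Nr_0^{-N})$, and that $L_u-E$ has norm $O(r_0^{-N})$ on $\mathcal S$.

Choose cutoffs with $\sum\eta_i^2=1$ and increments $O(1/N)$, such that $\eta_i=1$ within $N/3$ of $p_i$ and only adjacent cutoffs overlap. Since $E$ is a simple isolated eigenvalue of $L_K$, there is a $c>0$ such that, for unit vectors $w\perp\mathcal S$,
\[
\|(L_u-E)w\|^2=\sum_i\|(L_{K^i}-E)\eta_iw\|^2+o(1)\ge c^2\sum_i\big(\|\eta_iw\|^2-|\langle\eta_iw,v^i\rangle|^2\big)+o(1)=c^2+o(1).
\]
So the compression of $L_u-E$ to $\mathcal S^\perp$ has a uniformly bounded inverse. Taking the Schur complement, we find that $L_u-E$ has exactly $m$ eigenvalues in $(-c/2,c/2)$ and no other spectrum there. Up to $O(Nr_0^{-2N})$, they are the eigenvalues of $H_{ij}=\langle v^j,(L_u-E)v^i\rangle$.

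\subsection*{Off-diagonal entries}
The entries with $|i-j|\ge2$ are $O(|p_i-p_j|r_0^{-|p_i-p_j|})$, and they contribute $O(Nr_0^{-2N})$ in norm. Let $e_n=r_0^{1/2-n}$. Since $v_n=c_ve_n(1+O(r^{-n}))$ for $n>0$, equation \eqref{quasi} gives
\[
H_{i,i+1}=c_vr_0^{-N_i}\sum_ne_n\big(f'(K_n)-f'(u^*)\big)v_n+O(Nr_0^{-2N}).
\]
By the eigenvalue equation, the sum equals $d\sum_n(e\Delta v-v\Delta e)_n$. This telescopes to $\mp dc_v(r_0-r_0^{-1})$, where $v_{1-n}=\pm v_n$. Thus $H_{i,i+1}=\mp\gamma r_0^{-N_i}+O(Nr_0^{-2N})$. The sign does not affect the spectrum of a tridiagonal matrix.

\subsection*{Diagonal entries}
By symmetry, assume that $p_i=0$ and $K^i=K$. Then $H_{ii}=\sum_n(f'(u_n)-f'(K_n))v_n^2$. By \eqref{quasi}, the sites with $|n|>N/2$ contribute $O(r_0^{-3N/2})$.

For $n\ge0$ we have $\chi_n=\kappa r^{n-1/2}+O(1)$ and $u^*-K_n=\kappa r^{1/2-n}+O(r^{-2n})$. So \eqref{close} shows that, for $|n|\le N/2+1$,
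\[
u_n-K_n=-r^{-N_i}\chi_n+r^{-N_{i-1}}\chi_{1-n}+\xi_n,\qquad\xi_n=O(r^{-N}).
\]
On this window $L_K\xi=O((u-K)^2)=O(r^{2|n|-2N})$. The Green's function of $L_K$ is $O(r^{-|n-n'|})$. Applying it to $\xi$, cut off to the window, gives the better bound $\xi_n=O(r^{|n|-3N/2})$. The term $(u_n-K_n)^2$ obeys the same bound, and
\[
\sum_{|n|\le N/2}r^{|n|-3N/2}\,v_n^2=O(r_0^{-3N/2}).
\]
Under $n\mapsto1-n$, $f''(K)$ is odd and $v^2$ is even. Hence
\[
H_{ii}=-(r^{-N_{i-1}}+r^{-N_i})\sum_{-N/2<n\le N/2}f''(K_n)\chi_nv_n^2+O(r_0^{-3N/2}).
\]
If $r<r_0^2$, extending the sum to $\Z$ changes $H_{ii}$ by $O(r^{-N/2}r_0^{-N})$. If $r\ge r_0^2$, the whole term is $O(Nr_0^{-2N})$. In both cases $H_{ii}=A_{ii}+O(r_0^{-3N/2})$, and Weyl's inequality gives the eigenvalue estimate.

Finally, $\chi$ is positive, as shown in Appendix~\ref{appB}. The ratio $\chi_n/\chi_{1-n}$ increases strictly, because the Wronskian of these two solutions is a nonzero constant and the ratio tends to infinity. So $\chi_n>\chi_{1-n}$ for $n\ge1$. When $r<r_0^2$, it follows that $\zeta=\sum_{n\ge1}f''(K_n)(\chi_n-\chi_{1-n})v_n^2>0$. \qed

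\end{document}
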